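\documentclass[11pt,reqno]{amsart}

\usepackage{a4wide}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{obs}[thm]{Observation}
\newtheorem{recall}[thm]{Recall}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Or}{\mathcal{O}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\G}{\mathrm{G}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Fill}{\operatorname{Fill}}
\newcommand{\atom}[1]{\langle #1\rangle}
\newcommand{\wCat}{\omega\text{-}\underline{\mathrm{Cat}}}
\newcommand{\Cs}{\underline{\mathrm{Cs}}}
\newcommand{\parhead}[1]{\smallskip\noindent\textbf{#1.}}

\title{Complicial Sets by Coning and Folding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We give a short proof of Verity's theorem, formerly the Street-Roberts
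  conjecture, that Street's nerve is an equivalence between strict
  $\omega$-categories and complicial sets. It rests on a pairing of the
  simplices in the nerve of a mapping cone and on a folding of simplices
  into globes. The only result assumed is Steiner's description of
  orientals and globes by chain complexes.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Historical Background}

In the 1970s Roberts~\cite{Roberts} proposed that strict
$\omega$-categories could be described as simplicial sets in which some
simplices are declared thin and certain horns have unique thin fillers. He
called these structures complicial sets. Street~\cite{Street87} constructed
the orientals, and with them the nerve functor needed to make the proposal
precise. He then showed that all nerves are complicial~\cite{Street88}. The
conjecture that the nerve is an equivalence was proved by
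Verity~\cite{Verity}.

Verity's proof develops a good deal of theory on its way. It constructs a
Gray tensor product of complicial sets, and from this a path category and a
double category with connections. It shows that the path category functor
is fully faithful by comparing decalage constructions, and it identifies
the tensor product with the product of parity complexes. An induction on
categorical dimension then finishes the argument.

Our purpose is to prove the same theorem without any of these
constructions. We write down the inverse of the nerve and check directly
that it is an inverse.

\subsection{Relationships to Other Work}

The closest earlier approach is Steiner's. He introduced simplicial sets
with wedge operations subject to a list of identities~\cite{SteinerUniv},
proved that these are equivalent to $\omega$-categories~\cite{SteinerAlg},
and compared them directly with complicial sets~\cite{SteinerComp}. We use
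his chain complexes~\cite{SteinerADC} throughout, and we share his strategy
of representing both simplices and composable cells by such complexes.
However, we have no need of the intermediate algebraic theory, its
identities, or normal forms for its operations.

Our theorem~\ref{cone.thm} has several precedents. Building on
\cite{SteinerOr}, Maehara~\cite{Maehara} showed that the nerve of an
oriental is obtained from a simplex by filling horns. Gagna, Ozornova and
Rovelli~\cite{GOR} treated more general cones, and Ozornova and
Rovelli~\cite{OR} treated suspensions. The method of pairing simplices and
filling them in a suitable order is taken from these papers, and the
formula in lemma~\ref{wedge.lem} appears in~\cite{Maehara}, where it is
traced to~\cite{SteinerOr}. What we add is the splitting $x=c+e$ used in
our proof, which reduces the pairing to a few remarks on degeneracies. It
works for mapping cones, and so handles simplices, their boundaries and
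composable strings of globes all at once.

The idea of folding comes from the cubical theory of Al-Agl, Brown and
Steiner~\cite{ABS}, and Steiner~\cite{SteinerAlg} also reduces simplices to
globes. For weak higher categories, Loubaton~\cite{Loubaton} detects
equivalences of complicial sets on globes, and Gepner and Heine~\cite{GH}
characterise nerves among presheaves on the orientals by conditions on
boundaries, top cells and globular sums. Corollary~\ref{tower.cor} and
lemma~\ref{fold.lem} play the part of those conditions here. None of the
results mentioned in this subsection is assumed below, apart from those of
\cite{SteinerADC} stated in recollection~\ref{steiner.rec}.

\subsection{Overview and Structure}

Section~\ref{comp.sec} fixes the definition of a complicial set.
Section~\ref{nerve.sec} recalls the orientals and, for completeness, proves
Street's theorem that nerves are complicial.

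Section~\ref{cone.sec} contains the main combinatorial argument. Its outcome
is that a complicial set $X$ cannot distinguish a simplicial set built from
mapping cones from the nerve of its chain complex. Consequently, positive
chain maps between such simplicial sets act on diagrams in $X$ just as
simplicial operators do, and equations between these actions can be checked
by linear algebra.

Section~\ref{final.sec} applies this twice. Applied to strings of globes,
it makes the globular simplices of $X$ into an $\omega$-category $\G X$.
Applied to simplices, it gives a folding operation which shows that a
simplex of $X$ amounts to its boundary together with one cell of $\G X$.
The simplices of the nerve of $\G X$ have the same description, and the
conjecture, theorem~\ref{main.thm}, follows.

\section{Complicial Sets}\label{comp.sec}

\begin{notation}[simplices]
  Simplicial operators act on the right, and $\delta_j$ and $\sigma_j$ are
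  the elementary faces and degeneracies. A simplex is \emph{degenerate at
  $j$} if it has the form $y\sigma_j$. A \emph{face} of $\Delta[n]$ is a
  non-empty subset of $[n]=\{0,\dots,n\}$, and it is \emph{$k$-divided} if
  it contains $k-1$, $k$ and $k+1$. An \emph{$n$-shell} in $X$ is a map
  $w\colon\partial\Delta[n]\to X$, and $\Fill(w)$ denotes the set of
  $n$-simplices with boundary $w$.
\end{notation}

\begin{defn}[complicial sets]
  A \emph{stratified set} is a simplicial set with a set of \emph{thin}
  simplices, containing all degenerate simplices and no vertices.
  Stratified maps preserve thinness, and a subset is \emph{regular} if it
  has the induced stratification. A plain simplicial set is stratified by
  its degenerate simplices.

  Let $0<k<n$. An $n$-simplex of $X$ is \emph{$k$-admissible} if all its
  $k$-divided faces, itself included, are thin. A horn $\Lambda_k[n]\to X$
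  is \emph{admissible} if all the $k$-divided faces which it contains are
  thin. A stratified set $X$ is \emph{complicial} if:
  \begin{enumerate}[(C1)]
  \item every admissible horn has a unique thin filler;
  \item if $x$ is $k$-admissible and $x\delta_{k-1}$, $x\delta_{k+1}$ are
    thin, then $x\delta_k$ is thin;
  \item every thin $1$-simplex is degenerate.
  \end{enumerate}
  This is the definition in~\cite{Verity}. We write $\Cs$ for the category
  of complicial sets and stratified maps.
\end{defn}

\begin{defn}[f-extensions]
  As in~\cite{Verity}, a stratified map $A\to A'$ is an
  \emph{f-extension} if $\Hom(A',X)\to\Hom(A,X)$ is bijective for every
  complicial set $X$. Clearly f-extensions compose, and a map of spans
  consisting of f-extensions induces an f-extension of pushouts.
\end{defn}

\begin{defn}[cones]
  The \emph{cone} $v\star A$ on a stratified set $A$ is the join of a new
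  first vertex $v$ with $A$. Its simplices are those of $A$ together with
  the \emph{cone simplices} $(v^{p+1},a)$, where $p\geq0$ and $a$ is a
  simplex of $A$ or is empty. The thin simplices are the degenerate ones,
  and $a$ and $(v,a)$ for $a$ thin in $A$. The \emph{mapping cone} of a map
  $A\to B$ is the pushout $B\sqcup_A(v\star A)$.
\end{defn}

\begin{lemma}\label{slice.lem}
  If $A\to A'$ is an f-extension then so is $v\star A\to v\star A'$.
\end{lemma}

\begin{proof}
  Let $o$ be a vertex of a complicial set $X$. Let the $n$-simplices of
  $X_{o/}$ be the $(n+1)$-simplices $y$ of $X$ with first vertex $o$, with
  operators acting on the other vertices. Call $y$ thin in $X_{o/}$ if both
  $y$ and $y\delta_0$ are thin in $X$. Maps $v\star A\to X$ sending $v$ to
  $o$ are the same as maps $A\to X_{o/}$, so it suffices to show that
  $X_{o/}$ is complicial.

  An admissible $k$-horn in $X_{o/}$ prescribes all faces of $y$ except
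  $y\delta_0$ and $y\delta_{k+1}$. It restricts to an admissible $k$-horn
  in $X$, whose unique thin filler must be $y\delta_0$. Adding that filler
  gives an admissible $(k+1)$-horn in $X$, whose unique thin filler must be
  $y$. This proves (C1). For (C2), apply (C2) in $X$ to $y\delta_0$ and to
  $y$. Finally, if $y$ is a thin $1$-simplex of $X_{o/}$ then $y\delta_0$
  is degenerate. So $y$ and $y\delta_2\sigma_1$ are thin fillers of the same
  $1$-horn in $X$, and are equal.
\end{proof}

\section{Chain Complexes and Street's Nerve}\label{nerve.sec}

\subsection{Complexes and Orientals}

Our $\omega$-categories are strict, and $\wCat$ is their category. We write
$x*_jy$ for the composite defined when the $j$-target of $x$ is the
$j$-source of $y$. We identify cells with their identities, so that an
$n$-cell is also an $(n+1)$-cell, and every cell is an $n$-cell for some
$n$.

\begin{defn}[complexes]
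  A \emph{complex} is a chain complex $K$ of free abelian groups in degrees
  $\geq0$, with a chosen basis and an augmentation $\varepsilon$ equal to
  $1$ on each basis element of degree $0$. A chain is \emph{positive} if
  all its coefficients are $\geq0$. A \emph{morphism} is a chain map which
  preserves the augmentation and positive chains. An example is the
  normalised chain complex $\Z A$ of a simplicial set $A$, with the
  non-degenerate simplices as basis. We use the same symbol for a
  simplicial map and for the morphism it induces.

  The cells of the $\omega$-category $\nu K$ are the tables
  $c=(c_i^-,c_i^+)_{i\geq0}$ of positive chains $c_i^\pm\in K_i$, almost
  all zero, with $dc_{i+1}^\pm=c_i^+-c_i^-$ and $\varepsilon c_0^\pm=1$.
  The $j$-source (resp.\ $j$-target) of $c$ retains the entries below
  degree $j$, has $c_j^-$ (resp.\ $c_j^+$) twice in degree $j$, and is zero
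  above. The composite of $c$ and $c'$ along a common $j$-boundary $z$ is
  $c-z+c'$. An $n$-cell has a \emph{top chain} $c_n^-=c_n^+$, and this is
  zero exactly when the cell is an $(n-1)$-cell.

  The \emph{globe} $D_n$ has one basis element in degree $n$ and two,
  $s_i$ and $t_i$, in each degree $i<n$. Each basis element of degree $i+1$
  has boundary $t_i-s_i$. Thus $n$-cells of $\nu K$ are the same as
  morphisms $D_n\to K$. For $j<n$, pairs of $n$-cells composable by $*_j$
  are the same as morphisms from $P_{n,j}=D_n\sqcup_{D_j}D_n$, and
  composition is restriction along a morphism
  $\gamma\colon D_n\to P_{n,j}$.
\end{defn}

\begin{recall}[Steiner's description of orientals and globes]
  \label{steiner.rec}
  We assume the following facts from~\cite[Examples 3.8, 3.9 and 4.7, and
  Theorems 5.6, 5.11 and 6.1]{SteinerADC}.
  \begin{enumerate}[(a)]
  \item Let $A$ be a simplicial subset of $\Delta[n]$. Each face $a$ in $A$
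    determines a cell $\atom{a}$ of $\Or(A)=\nu\Z A$, its \emph{atom}. The
    entry $\atom{a}_i^+$ (resp.\ $\atom{a}_i^-$) is the sum of the
    $i$-dimensional faces $a'\subseteq a$ such that each vertex of
    $a\setminus a'$ is preceded by an even (resp.\ odd) number of vertices
    of $a'$.
  \item The $\omega$-category $\Or(A)$ is obtained by freely adjoining its
    atoms in order of dimension, and every $m$-cell is a composite of atoms
    of dimension $\leq m$. The cosimplicial $\omega$-category
    $\Or_n=\Or(\Delta[n])$ is that of Street's orientals.
  \item The $\omega$-category $\nu D_n$ is free on an $n$-cell, and
    $\nu P_{n,j}$ is free on a pair of $n$-cells composable by $*_j$.
  \end{enumerate}
\end{recall}

\begin{defn}[Street's nerve]\label{nerve.defn}
  The $n$-simplices of the nerve $\N C$ of an $\omega$-category $C$ are the
  $\omega$-functors $x\colon\Or_n\to C$. Such a simplex is thin if $n>0$
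  and $x\atom{[n]}$ is an $(n-1)$-cell.

  By freeness, simplicial maps $A\to\N C$ correspond to $\omega$-functors
  $\Or(A)\to C$ for $A\subseteq\Delta[n]$. Moreover, $x\mapsto x\atom{[n]}$
  identifies the fillers of a shell $w\colon\Or(\partial\Delta[n])\to C$
  with the $n$-cells of $C$ whose source and target are the images under
  $w$ of those of $\atom{[n]}$.
\end{defn}

\begin{lemma}\label{degen.lem}
  Each $\sigma_j\colon\Or_n\to\Or_{n-1}$ sends $\atom{[n]}$ to
  $\atom{[n-1]}$.
\end{lemma}

\begin{proof}
  Fix a parity and a face $a'$ of $[n-1]$. If $j\notin a'$ then just one
  face is sent to $a'$, and it satisfies the parity condition exactly when
  $a'$ does. If $j\in a'$ then two faces are sent to $a'$, one omitting $j$
  and one omitting $j+1$. The conditions at these two omitted vertices are
  opposite, and the remaining conditions are those for $a'$. So exactly one
  of the two faces qualifies if $a'$ does, and neither qualifies otherwise.
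\end{proof}

\subsection{Nerves are Complicial}

\begin{lemma}[whiskering]\label{whisker.lem}
  Let $c$ be an $m$-cell of $\Or(A)$, with $m>0$.
  \begin{enumerate}[(a)]
  \item If an $\omega$-functor sends the atoms of all faces in the top chain
    of $c$ to $(m-1)$-cells, then it sends $c$ to an $(m-1)$-cell.
  \item If $b$ occurs in the top chain of $c$ then $c=c^m$, where
    $c^0=\atom{b}$ and $c^j=g^j*_{j-1}c^{j-1}*_{j-1}h^j$ for some $j$-cells
    $g^j$ and $h^j$ $(1\leq j\leq m)$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Write $c$ as a composite of atoms of dimension $\leq m$, using only the
  operations $*_i$ with $i<m$. Top chains add under these operations, so
  the $m$-dimensional atoms used are those of the top chain of $c$. This
  gives (a).

  For (b), it suffices to show that cells of the form $c^j$ are closed under
  composition on either side with a $j$-cell $z$ by $*_i$, for $i<j$. For
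  $i=j-1$ this is associativity. For $i<j-1$ it follows by induction on $j$
  from the interchange law
  \[
    c^j*_iz=(g^j*_iz)*_{j-1}(c^{j-1}*_iz')*_{j-1}(h^j*_iz'),
  \]
  where $z'$ is the $(j-1)$-target of $z$, and from its mirror image.
\end{proof}

\begin{thm}[Street~\cite{Street88}]\label{street.thm}
  The nerve of every $\omega$-category $C$ is complicial.
\end{thm}

\begin{proof}
  Axiom (C3) is immediate. Fix $0<k<n$ and put $b=[n]\setminus\{k\}$. Let
  $c$ and $c'$ be the $(n-1)$-source and $(n-1)$-target of $\atom{[n]}$, in
  the order for which $b$ occurs in the top chain of $c$. The top chain of
  $c'$ consists of the faces omitting $k-1$ and $k+1$ and of some
  $k$-divided faces. In particular $c'$ lies in $\Or(\Lambda_k[n])$.

  We claim that every shell $y\colon\Or(\partial\Delta[n])\to C$ whose
  $k$-horn is admissible satisfies
  \begin{equation}\label{whisker.eq}
    y(c)=y\atom{b}.
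  \end{equation}
  Write $c=c^{n-1}$ as in lemma~\ref{whisker.lem}(b), and let $\sigma$
  range over $\sigma_{k-1}$ and $\sigma_k$. Lemma~\ref{degen.lem} gives
  $\sigma c=\atom{[n-1]}=\sigma\atom{b}$. Suppose that $j>0$ and
  $\sigma c^j=\sigma\atom{b}$. The entries of $c^j$ in degree $j$ are those
  of $\atom{b}$ plus the top chains of $g^j$ and $h^j$. These top chains
  are positive, so every face in them is killed by both $\sigma_{k-1}$ and
  $\sigma_k$, and is therefore $k$-divided. It follows that $\sigma$ sends
  $g^j$ and $h^j$ to $(j-1)$-cells, and so does $y$ by
  lemma~\ref{whisker.lem}(a). Hence $\sigma c^{j-1}=\sigma\atom{b}$ and
  $y(c^{j-1})=y(c^j)$. Descending to $j=0$ proves the claim.

  A shell $y$ has a thin filler exactly when $y(c)=y(c')$, and that filler
  is unique. So, by~\eqref{whisker.eq}, a thin filler of an admissible horn
  $y$ amounts to an extension of $y$ to a shell with $y\atom{b}=y(c')$.
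  There is at most one of these. There is one provided that $y(c')$ has the
  $(n-2)$-source and target which the horn prescribes for $y\atom{b}$. To
  see that it does, freely adjoin to $C$ an $(n-1)$-cell with that source
  and target, which does not change the $(n-2)$-cells. The horn then
  extends to a shell in the larger $\omega$-category. By~\eqref{whisker.eq}
  the new cell is $y(c)$, which is parallel to $y(c')$. This proves (C1).

  Finally, if $x$ satisfies the hypotheses of (C2) then
  $x\atom{b}=x(c)=x(c')$, and this is an $(n-2)$-cell by
  lemma~\ref{whisker.lem}(a).
\end{proof}

\section{Nerves of Mapping Cones}\label{cone.sec}

\subsection{Nerves of Complexes}

\begin{defn}
  The $m$-simplices of the \emph{nerve} $\N K$ of a complex $K$ are the
  morphisms $x\colon\Z\Delta[m]\to K$. Such a simplex is thin if $x([m])=0$.

  The nerve lies inside the simplicial abelian group of all chain maps
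  $e\colon\Z\Delta[m]\to K$. Such an $e$ is degenerate at $j$ if and only if
  it kills every face containing $j$ and $j+1$. Indeed, applying $e$ to the
  boundaries of these faces shows that its values do not change when $j$ is
  replaced by $j+1$. We say that $e$ \emph{collapses} the interval $[p,q]$
  if it is degenerate at $p,\dots,q-1$. Equivalently, $e$ is unchanged by
  precomposition with the operator which sends $[p,q]$ to $p$ and fixes the
  other vertices.
\end{defn}

\begin{lemma}[wedges]\label{wedge.lem}
  Let $x$ and $c$ be $m$-simplices of $\N K$ and let $0<\ell\leq m$.
  Suppose that $e=x-c$ is positive on every face containing $\ell-1$. Then
  \[
    u=c\sigma_\ell+e\sigma_{\ell-1}
  \]
  is an $\ell$-admissible simplex of $\N K$ with $u\delta_\ell=x$. If $x$ is
  thin then so are $u\delta_{\ell-1}$ and $u\delta_{\ell+1}$.
\end{lemma}

\begin{proof}
  Clearly $u$ is an augmentation preserving chain map with $u\delta_\ell=x$.
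  So $u$ is positive on faces omitting $\ell$. If a face $a$ contains $\ell$
  then $\sigma_{\ell-1}a$ is zero or contains $\ell-1$, so both terms of
  $u(a)$ are positive. Both terms vanish if $a$ is $\ell$-divided. Applying
  $u$ to the boundary of $[m+1]$ now gives
  $x([m])=u\delta_{\ell-1}([m])+u\delta_{\ell+1}([m])$, and the last
  assertion follows by positivity.
\end{proof}

\begin{defn}[mapping cones of complexes]
  Let $\varphi\colon M\to K$ be a morphism. Its \emph{mapping cone} $L$
  contains $K$ and has further basis elements $v$, of degree $0$, and $vb$,
  of degree $i+1$, for each basis element $b$ of $M_i$. The boundary is
  \[
    d(vz)=\varphi z-v(dz).
  \]
  Here we extend $M$ by $M_{-1}=\Z$, take $d=\varepsilon$ on $M_0$, and
  read $v$ as $v1$. The functor $\Z$ takes mapping cones of simplicial sets
  to mapping cones of complexes.

  Call a complex \emph{cycle-free} if it has no non-zero positive cycle of
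  degree $>0$. If $M$ and $K$ are cycle-free then so is $L$, since in a
  positive cycle $z'+vz''$ first $z''$ and then $z'$ must vanish.

  There is a natural map to $\N L$ from the mapping cone of
  $\N M\to\N K$. It sends $(v^{p+1},f)$ to the following simplex $c$, where
  the vertices of $f$ are numbered $p+1,\dots,m$. For $j\leq p$ and a face
  $a\subseteq[p+1,m]$ we have
  \[
    c(j)=v,\qquad c(a)=\varphi f(a),\qquad c(\{j\}\cup a)=vf(a),
  \]
  and $c$ kills all faces having two or more vertices in $[0,p]$. Since $c$
  determines $p$ and $f$, this map identifies the mapping cone with a
  regular subset of $\N L$.
\end{defn}

\subsection{The Cone Theorem}

\begin{thm}[nerves of mapping cones]\label{cone.thm}
  Let $L$ be the mapping cone of a morphism $M\to K$ of cycle-free
  complexes. Then the inclusion of
  $B=\N K\sqcup_{\N M}(v\star\N M)$ in $\N L$ is an f-extension.
\end{thm}

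\begin{proof}
  We pair the non-degenerate simplices outside $B$ in such a way that the
  pairs can be adjoined by filling admissible horns.

  \parhead{Splitting a simplex}
  Let $x$ be an $m$-simplex of $\N L$. Write $x(a)=x'(a)+vx''(a)$ with
  $x'(a)\in K$, so that $x''d=-dx''$. For $i<j$ we have
  $x''(i)-x''(j)=\varepsilon x''(\{i,j\})\geq0$. Hence the vertices sent to
  $v$ form an initial segment $[0,p]$. By cycle-freeness and induction on
  the dimension of a face, $x''$ vanishes on the faces in $[p+1,m]$, and $x$
  vanishes on the faces of positive dimension in $[0,p]$. In particular, if
  no vertex is sent to $v$ then $x\in\N K$.

  Suppose that $p\geq0$. The formula $f(a)=x''(\{p\}\cup a)$, for
  $a\subseteq[p+1,m]$, defines a simplex $f$ of $\N M$ (empty if $p=m$). Put
  $c=(v^{p+1},f)$ and
  \[
    x=c+e.
  \]
  This \emph{splitting} of $x$ is characterised by two conditions: $c$ is a
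  cone simplex with the same $p$ as $x$, and $e(a)\in K$ for all faces $a$
  with first vertex $p$. We note the following consequences.
  \begin{enumerate}[(i)]
  \item $x\in B$ if and only if $e=0$.
  \item The splitting commutes with every $\sigma_j$, and with $\delta_j$
    for $j>p$. In particular, $x$ is degenerate at $j$ if and only if both
    $c$ and $e$ are.
  \item $e$ vanishes on the faces in $[0,p]$, and is positive on every face
    $a$ containing $p$. Indeed, $e(a)=x'(a)$ if $p$ is the first vertex of
    $a$, and $e(a)=x(a)$ otherwise.
  \end{enumerate}

  \parhead{The witness of a simplex}
  Let $x\notin B$. Its \emph{level} is the largest $\ell>p$ such that $e$
  collapses $[p,\ell-1]$. We have $\ell\leq m$, for if $e$ collapsed $[p,m]$
  then it would be zero by (iii). Since $e$ does not distinguish $\ell-1$
  from $p$, (iii) also shows that $e$ is positive on faces containing
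  $\ell-1$. So lemma~\ref{wedge.lem} provides an $\ell$-admissible simplex
  \begin{equation}\label{witness.eq}
    W(x)=c\sigma_\ell+e\sigma_{\ell-1}
    \qquad\text{with}\qquad W(x)\delta_\ell=x.
  \end{equation}
  (For example, if $L=\Z\Delta[2]$ and $x$ is the edge
  $\{0,1\}+\{1,2\}$, then $W(x)$ is the thin triangle exhibiting $x$ as a
  composite.)

  The vertex $\ell$ of $W(x)$ is $c(\ell)+e(\ell-1)=c(\ell)\neq v$. So
  $W(x)$ has the same $p$ as $x$, and \eqref{witness.eq} is its splitting.
  For $q\geq\ell-1$, the map $e$ collapses $[p,q]$ if and only if
  $e\sigma_{\ell-1}$ collapses $[p,q+1]$. Hence $W(x)$ has level $\ell+1$.

  Call a simplex outside $B$, of level $\ell$, a \emph{witness} if its cone
  part $c$ is degenerate at $\ell-1$. Then $W(x)$ is a witness, and it
  determines $x$. Conversely, let $y$ be a witness of level $\ell+1$. Its
  cone part is degenerate at $\ell$, which forces $\ell>p$, and its other
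  part is degenerate at $\ell-1$. So if $y\delta_\ell$ splits as $c+e$ then
  $y=c\sigma_\ell+e\sigma_{\ell-1}$ by (ii). As before, $y\delta_\ell$ has
  level $\ell$, and so $y=W(y\delta_\ell)$. Thus $W$ is a bijection from the
  simplices outside $B$ to the witnesses.

  By (ii) and the definition of level, $x$ is not degenerate at $\ell-1$ and
  $W(x)$ is not degenerate at $\ell$. Also by (ii), $W(x)$ is degenerate
  \begin{itemize}
  \item at $j<\ell-1$ if and only if $x$ is degenerate at $j$,
  \item at $\ell-1$ if and only if $x$ is a witness,
  \item at $j>\ell$ if and only if $x$ is degenerate at $j-1$.
  \end{itemize}
  Call $x\notin B$ \emph{basic} if it is neither degenerate nor a witness.
  We conclude that the non-degenerate simplices outside $B$ are partitioned
  into the pairs $\{x,W(x)\}$ with $x$ basic.

  \parhead{Adjoining the pairs}
  Give a basic simplex the \emph{rank} $(m,p,-\ell)$, and order ranks
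  lexicographically. There are finitely many ranks for each $m$. Fix a rank,
  and let $B'$ consist of $B$, the pairs of smaller rank, and their
  degeneracies. Assume inductively that $B'$ is a simplicial subset of
  $\N L$, and give it the induced stratification. It contains all simplices
  of dimension $<m$, all degenerate $m$-simplices and all $m$-dimensional
  witnesses. Hence it contains every $m$-simplex with smaller $p$, and every
  one with the same $p$ and larger level.

  Let $x$ be basic of the given rank. Then $W(x)\delta_j\in B'$ for all
  $j\neq\ell$, as follows.
  \begin{itemize}
  \item If $j\leq p$, this face has smaller $p$ or lies in $\N K$.
  \item If $j>\ell$, then $e\sigma_{\ell-1}\delta_j$ collapses $[p,\ell]$.
    So the face lies in $B$ or has level $>\ell$.
  \item If $p<j<\ell$, then $e\sigma_{\ell-1}\delta_j$ collapses
    $[p,\ell-1]$ and $c\sigma_\ell\delta_j$ is degenerate at $\ell-1$. So
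    the face lies in $B$, has level $>\ell$, or is a witness.
  \end{itemize}
  Therefore adjoining the pairs of the given rank to $B'$ yields a
  simplicial subset, which is a pushout of one horn inclusion
  $\Lambda_\ell[m+1]\to\Delta[m+1]$ for each pair.

  Let $F\colon B'\to X$ be a stratified map to a complicial set. It takes
  the $\ell$-horn of $W(x)$ to an admissible horn. An extension of $F$ must
  send $W(x)$ to the unique thin filler, and $x$ to the $\ell$th face of
  that filler. This does define a simplicial extension. It preserves
  thinness, because if $x$ is thin then so are $W(x)\delta_{\ell\pm1}$, by
  lemma~\ref{wedge.lem}, and (C2) applies. By induction on rank, every
  stratified map $B\to X$ extends uniquely to $\N L$.
\end{proof}

\begin{defn}[towers]
  The \emph{towers} are the smallest class of simplicial sets which contains
  the empty set and the mapping cone of every map between towers. Their
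  chain complexes are cycle-free. The simplex $\Delta[n]$ is a tower, being
  the mapping cone of the identity of $\Delta[n-1]$. So is
  $\partial\Delta[n]$, being the mapping cone of
  $\partial\Delta[n-1]\to\Delta[n-1]$.
\end{defn}

\begin{cor}\label{tower.cor}
  For every tower $A$, the canonical map $A\to\N\Z A$ is an f-extension.
\end{cor}

\begin{proof}
  This is trivial for $A=\emptyset$. If $A$ is the mapping cone of a map
  $A_1\to A_0$ of towers for which it holds, then the canonical map factors
  as
  \[
    A_0\sqcup_{A_1}(v\star A_1)\longrightarrow
    \N\Z A_0\sqcup_{\N\Z A_1}(v\star\N\Z A_1)\longrightarrow\N\Z A.
  \]
  The first map is an f-extension by lemma~\ref{slice.lem}, and the second
  is one by theorem~\ref{cone.thm}.
\end{proof}

\begin{notation}[the action of morphisms]\label{action.not}
  For a complicial set $X$ and a complex $K$, put $X(K)=\Hom(\N K,X)$. This
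  is contravariantly functorial in $K$. Corollary~\ref{tower.cor} says that
  $X(\Z A)\cong\Hom(A,X)$ for every tower $A$, and we write
  $\tilde x\in X(\Z A)$ for the extension of $x\colon A\to X$.

  In particular, a morphism $\theta\colon\Z\Delta[m]\to\Z\Delta[n]$ acts on
  $n$-simplices of $X$ by $x\theta=\tilde x(\theta)$. This action is
  functorial and extends that of the simplicial operators. An endomorphism
  of $\Z\Delta[n]$ restricts to $\Z\partial\Delta[n]$, so it also acts on
  $n$-shells, compatibly with taking boundaries.
\end{notation}

\section{The Inverse of Street's Nerve}\label{final.sec}

\subsection{The $\omega$-Category of Globular Simplices}

\begin{obs}[simplicial globes]\label{globe.obs}
  Let $SA$ be the mapping cone of $A\to\Delta[0]$, and put
  $\Gamma_n=S^n\Delta[0]$. The functor $S$ preserves connected colimits.
  The boundary formula for mapping cones shows that $\Z\Gamma_n\cong D_n$.
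  The source and target morphisms $D_j\to D_n$ are induced by the maps
  $\Gamma_j\to\Gamma_n$ obtained by applying $S^j$ to the two vertices of
  $\Gamma_{n-j}$; each application of $S$ exchanges source and target.

  Since $S\Delta[n-1]$ is $\Delta[n]$ with its $0$th face collapsed to a
  point, induction gives a quotient map $\pi\colon\Delta[n]\to\Gamma_n$. An
  $n$-simplex $z$ factors through $\pi$ if and only if, for each $q\leq n-2$,
  the face $z\delta_q$ is degenerate at $q,\dots,n-2$. We then call $z$
  \emph{globular}. In that case
  \begin{equation}\label{glob.eq}
    z\delta_q=z\delta_n\delta_q\sigma_{n-2}\qquad(q\leq n-2),
  \end{equation}
  so the boundary of $z$ is determined by its last two faces. Under $\pi$,
  the operators $\delta_{n-1}$ and $\delta_n$ induce the source and target
  morphisms $D_{n-1}\to D_n$, in some order, and $\sigma_{n-1}$ induces the
  morphism $D_n\to D_{n-1}$ which represents identities.
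\end{obs}

\begin{obs}[globular sums are towers]\label{sum.obs}
  A \emph{globular sum} is a simplicial set
  \[
    A=\Gamma_n\sqcup_{\Gamma_{j_1}}\Gamma_n\sqcup_{\Gamma_{j_2}}\cdots
    \sqcup_{\Gamma_{j_r}}\Gamma_n\qquad(r\geq0,\ j_i<n)
  \]
  in which targets are glued to sources. If $n=0$ then $A$ is a point.
  Otherwise, cut $A$ at the first $j_i$ which is $0$, or at its end if there
  is none. The part before the cut is $SA_1$ for a globular sum $A_1$ of
  $(n-1)$-globes. The part $A_0$ after the cut is a shorter sum or a point.
  Then $A$ is the mapping cone of the constant map from $A_1$ to the first
  vertex of $A_0$. By induction, $A$ is a tower.
\end{obs}

\begin{lemma}[the functor $\G$]\label{G.lem}
  For a complicial set $X$, the sets $X(D_n)$ of globular $n$-simplices are
  naturally the sets of $n$-cells of an $\omega$-category $\G X$. Each
  $F\in X(K)$ induces an $\omega$-functor
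  \[
    \widehat F\colon\nu K\to\G X,\qquad (c\colon D_n\to K)\mapsto F\circ\N c.
  \]
\end{lemma}

\begin{proof}
  Sources, targets and identities are induced by the morphisms between the
  $D_n$ which represent them. By corollary~\ref{tower.cor} and
  observation~\ref{sum.obs}, for every globular sum $A$ we have
  \begin{equation}\label{segal.eq}
    X(\Z A)\cong X(D_n)\times_{X(D_{j_1})}\cdots\times_{X(D_{j_r})}X(D_n).
  \end{equation}
  In particular $X(P_{n,j})$ is the set of composable pairs, and we define
  $*_j$ to be restriction along $\gamma\colon D_n\to P_{n,j}$. The operations
  of $\nu K$ are given by restriction along the same morphisms, so every
  $\widehat F$ preserves all the operations.

  Each axiom of an $\omega$-category is an equation concerning a string of
  cells in the shape of a globular sum $A$: a single cell, a composable pair
  or triple, or the four cells of the interchange law. By~\eqref{segal.eq},
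  any such string in $\G X$ is the image of the generating string of
  $\nu\Z A$ under some $\widehat F$. The equation holds in $\nu\Z A$, and
  therefore in $\G X$.
\end{proof}

\begin{lemma}\label{thinglob.lem}
  A globular $n$-simplex $z$ of a complicial set $X$, with $n>0$, is thin if
  and only if it is an $(n-1)$-cell of $\G X$.
\end{lemma}

\begin{proof}
  We must show that if $z$ is thin then $z=z\delta_n\sigma_{n-1}$. For $n=1$
  this is (C3). For $n>1$, equation~\eqref{glob.eq} shows that these two thin
  simplices have the same $(n-1)$-horn. This horn is admissible, since its
  $(n-1)$-divided faces are degenerate. Now apply (C1).
\end{proof}

\subsection{Folding Simplices}

\begin{defn}[folding operators]
  Let $0<k<n$ and put $\lambda=\delta_{k-1}\sigma_{k-1}$, the operator on
  $[n]$ which moves $k-1$ to $k$. On a face $a$ containing $k$, the chain
  $(1-\lambda)a$ is either $a$ or $0$. So lemma~\ref{wedge.lem}, with $x=1$
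  and $c=\lambda$, gives a $(k+1)$-admissible simplex
  \[
    U=\lambda\sigma_{k+1}+(1-\lambda)\sigma_k
  \]
  of $\N\Z\Delta[n]$. It is $k$-admissible as well, because its first term
  is degenerate at $k-1$ and its second at $k$. We have $U\delta_{k+1}=1$,
  and we define
  \begin{equation}\label{psi.eq}
    \psi_k=U\delta_k=1+\delta_{k-1}\sigma_k-\delta_{k-1}\sigma_{k-1}.
  \end{equation}
  Finally, put $\Psi_k=\psi_{n-1}\cdots\psi_{k+1}\psi_k$ and
  $\Phi=\Psi_1\Psi_2\cdots\Psi_{n-1}$. These are endomorphisms of
  $\Z\Delta[n]$, and $\Phi=1$ if $n\leq1$.
\end{defn}

\begin{lemma}[folding is reversible]\label{fold.lem}
  For every $n$-shell $w$ in a complicial set $X$, the map $x\mapsto x\Phi$
  is a bijection $\Fill(w)\to\Fill(w\Phi)$ which preserves and reflects
  thinness.
\end{lemma}

\begin{proof}
  It suffices to prove this with $\psi_k$ in place of $\Phi$. Let
  $E\subseteq\partial\Delta[n+1]$ consist of all proper faces except the two
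  $n$-dimensional faces $\delta_k$ and $\delta_{k+1}$. Each $n$-dimensional
  face in $E$ is $k$-divided or $(k+1)$-divided, and so is killed by $U$.
  Thus $U$ restricts to a map $E\to\N\Z\partial\Delta[n]$. Composing with
  $\tilde w$ gives a map $E\to X$ under which all $k$-divided and
  $(k+1)$-divided faces are thin. Let $T$ be the set of thin
  $(n+1)$-simplices of $X$ which extend this map.

  Adjoining the face $\delta_{k+1}$ to $E$ gives $\Lambda_k[n+1]$, and
  adjoining $\delta_k$ gives $\Lambda_{k+1}[n+1]$. So, by (C1), both of the
  maps
  \[
    \Fill(w)\xleftarrow{\ u\mapsto u\delta_{k+1}\ }T
    \xrightarrow{\ u\mapsto u\delta_k\ }\Fill(w\psi_k)
  \]
  are bijections. For $x\in\Fill(w)$ the simplex $xU$ lies in $T$, and its
  two images are $x$ and $x\psi_k$. Its faces $xU\delta_{k-1}$ and
  $xU\delta_{k+2}$ are thin. Applying (C2) at $k$ and at $k+1$, we see that
  $x$ is thin if and only if $x\psi_k$ is.
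\end{proof}

\begin{lemma}[folding produces a globe]\label{phi.lem}
  Let $\iota\colon D_n\to\Z\Delta[n]$ be the morphism corresponding to the
  cell $\atom{[n]}$. Then $\Phi=\iota\pi$ and $\pi\iota=1$.
\end{lemma}

\begin{proof}
  Let $Z_q$ be spanned by the faces which omit $q$ and have at least two
  vertices above $q$. We use two properties of~\eqref{psi.eq}.

  First, on a face omitting $k-1$, the map $\psi_k$ replaces the vertex $k$,
  if present, by $k+1$; the result is zero if both are present. Hence
  $\psi_kZ_{k-1}\subseteq Z_k$. Since $Z_{n-1}=0$, it follows that
  $\Psi_{q+1}$ kills $Z_q$.

  Second, the three operators in~\eqref{psi.eq} fix the vertices below $k-1$
  and preserve the set of the remaining vertices. Hence
  $\psi_kZ_q\subseteq Z_q$ for $k\geq q+2$, and so
  $\Psi_{q+2},\dots,\Psi_{n-1}$ preserve $Z_q$.

  Therefore $\Phi$ kills every $Z_q$. This says that $\Phi$ is a globular
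  simplex of $\N\Z\Delta[n]$, so $\Phi=\iota'\pi$ for some morphism
  $\iota'\colon D_n\to\Z\Delta[n]$. The $n$-cell $\pi\atom{[n]}$ of
  $\nu D_n$ has non-zero top chain, so it is the generating cell. In other
  words, $\pi\iota=1$. Lastly, \eqref{psi.eq} and lemma~\ref{degen.lem} show
  that each $\psi_k$ fixes $\atom{[n]}$. Hence
  $\iota=\Phi\iota=\iota'\pi\iota=\iota'$.
\end{proof}

\subsection{A Direct Proof of the Street-Roberts Conjecture}

\begin{thm}[the Street-Roberts conjecture; Verity~\cite{Verity}]
  \label{main.thm}
  Street's nerve is an equivalence of categories $\N\colon\wCat\to\Cs$, with
  inverse $\G$.
\end{thm}

\begin{proof}
  The nerve takes values in $\Cs$ by theorem~\ref{street.thm}. We construct
  natural isomorphisms $C\cong\G\N C$ and $X\cong\N\G X$.

  \parhead{Recovering an $\omega$-category}
  An $\omega$-functor $F\colon\nu K\to C$ induces a stratified map
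  $\N K\to\N C$ by $\theta\mapsto F\circ\nu\theta$. This gives a map
  \[
    \Hom(\nu K,C)\longrightarrow(\N C)(K),
  \]
  natural in $K$ and $C$. For $K=\Z\Delta[n]$ it is inverse to the bijection
  $(\N C)(K)\cong(\N C)_n$ of corollary~\ref{tower.cor}. It is therefore
  bijective for $K=D_n$, which is a retract of $\Z\Delta[n]$ by
  lemma~\ref{phi.lem}. By recollection~\ref{steiner.rec}(c), we have thus
  obtained a bijection from the $n$-cells of $C$ to those of $\G\N C$.
  Naturality in $K$ shows that it preserves sources, targets and identities.
  Naturality for $\gamma$ and the two inclusions $D_n\to P_{n,j}$ shows that
  it preserves composites. So $C\cong\G\N C$.

  \parhead{Recovering a complicial set}
  For an $n$-simplex $x$ of $X$, let $\eta(x)\colon\Or_n\to\G X$ be the
  $\omega$-functor induced by $\tilde x\in X(\Z\Delta[n])$ as in
  lemma~\ref{G.lem}. This defines a simplicial map $\eta\colon X\to\N\G X$,
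  natural in $X$. Regarding cells of $\G X$ as globular simplices,
  lemma~\ref{phi.lem} gives
  \begin{equation}\label{eta.eq}
    \eta(x)\atom{[n]}=\tilde x(\iota\pi)=x\Phi.
  \end{equation}
  By lemmas~\ref{fold.lem} and~\ref{thinglob.lem}, $x$ is thin if and only if
  this cell is an $(n-1)$-cell. So $\eta$ preserves and reflects thinness,
  and it remains to show that it is bijective.

  It is bijective on vertices. Suppose that it is bijective in dimensions
  below $n$, and hence on $n$-shells. We need only show that
  $\eta\colon\Fill(w)\to\Fill(\eta w)$ is bijective for each $n$-shell $w$
  in $X$. The shell $\eta w$ is the $\omega$-functor
  $\Or(\partial\Delta[n])\to\G X$ induced by $\tilde w$. It sends the source
  and target of $\atom{[n]}$ to the globular simplices
  $\tilde w(\iota\pi\delta_{n-1})$ and $\tilde w(\iota\pi\delta_n)$, which
  are the last two faces of $w\Phi$. So, by definition~\ref{nerve.defn},
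  evaluation at $\atom{[n]}$ identifies $\Fill(\eta w)$ with the set of
  globular $n$-simplices of $X$ having those last two faces.

  This set is exactly $\Fill(w\Phi)$. Indeed, since $\Phi$ is globular, the
  faces of $w\Phi$ satisfy the degeneracy conditions of
  observation~\ref{globe.obs} and equation~\eqref{glob.eq}. The former show
  that every filler of $w\Phi$ is globular, and the latter shows that every
  globular simplex with the same last two faces is a filler.
  By~\eqref{eta.eq}, the map $\eta\colon\Fill(w)\to\Fill(\eta w)$ is now
  identified with $x\mapsto x\Phi$, which is a bijection by
  lemma~\ref{fold.lem}.
\end{proof}

\end{document}
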